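\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\norm}[1]{\lVert#1\rVert}

\title{Counting Saddles in Diagonal Linear Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how many saddles gradient flow can visit when it trains a two-layer diagonal linear network from a vanishing initialization. With $n$ samples and $d$ features, this number was known to be at most $\min\{2^d,\sum_{i\le n}\binom di\}$. We show that for $2\le n\le d$ the worst case is $(\Theta(d/n))^{\lfloor n/2\rfloor}$. In particular, it has order $d^{\lfloor n/2\rfloor}$ for fixed $n$. For $n\ge d$ it is at least $3^{\lfloor d/2\rfloor}$, so no polynomial bound holds. We also show that deciding whether the network uses a given feature at a given time is PSPACE-hard, even when the design is invertible and the features have nearly equal norms.
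\end{abstract}

\section{INTRODUCTION}

A diagonal linear network is a linear predictor in which each coefficient is the product of two trainable weights. Suppose that we fit one by gradient flow, say to predict blood pressure from the activity of many genes, starting from tiny weights. The loss then falls in a staircase. For a long time the network predicts zero. It then abruptly picks up one gene, rests near a saddle of the loss, picks up another, and so on, until it arrives at the fit of least $\ell_1$ norm \cite{W20,B23,PF23}. This is one of the few models in which such \emph{saddle-to-saddle} learning can be described exactly.

The description raises two questions. How many steps can the staircase have? And can we tell which features the network uses at a given time without following it through all the earlier steps? If features were only ever added, there would be at most one step per feature. But a feature can be discarded and later return, possibly with the opposite sign.

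Previously, Pesme and Flammarion \cite{PF23} characterized the limit dynamics for all data in general position. For $n$ samples and $d$ features they bounded the number of jumps by
\begin{equation}\label{eq:old}
\min\Bigl\{2^d,\ \sum_{i=0}^n\binom di\Bigr\}.
\end{equation}
At most $d$ jumps occur under a restricted isometry and gap assumption \cite{PF23}, and, in a variant with nonnegative coefficients, for anti-correlated features \cite{B23}. This leaves open whether the number of jumps is polynomial in general. To our knowledge, no superpolynomial example was known.

Our main contribution is an answer to both questions. Theorem~\ref{thm:count} shows that for $2\le n\le d$ the largest number of jumps is $(\Theta(d/n))^{\lfloor n/2\rfloor}$. For fixed $n$, the true degree in $d$ is thus about half of that in \eqref{eq:old}. For square designs we obtain $3^{\lfloor d/2\rfloor}$ jumps. We do not determine the best base of this exponential, which lies between $\sqrt3$ and $2$.

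Theorem~\ref{thm:hard} shows that computing the support of the predictor at a given time is PSPACE-hard. The end of training solves a convex program, as does each point of the Lasso path. Unless $\mathrm{P}=\mathrm{PSPACE}$, no efficiently solvable program describes the early-stopped predictor exactly.

\textbf{Proof overview and techniques.}
We follow the time integral of the residual. This point drifts inside a centrally symmetric polyhedron and slides along any wall that it meets. The coefficients of the predictor are the multipliers of the tight walls, and jumps are bends of the path. The speed drops at each bend and is determined by the current face. Hence no face is used twice, and the Upper Bound Theorem limits the number of jumps.

For the lower bound, we let a point slide along $m$ edges of a polygon and come to rest at a vertex. We tilt the edges slightly into the space of a second instance. The multipliers then push that instance back and forth, so that it performs its whole run $m+1$ times. Repeating this step multiplies the length by $m+1$ for every two samples and $m$ features.

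For hardness, we rescale the samples so that each feature influences the later ones but hardly the earlier ones. A feature then behaves like a mechanical link with slack, known as a play. Two plays triple the frequency of a triangle wave. One play tests a clause, and one records a running maximum. Together they search the game tree of a quantified Boolean formula.

\textbf{Other related work.}
The same piecewise constant process is known in imaging as the inverse scale space flow, and it is followed exactly by the adaptive method of Burger et al.\ \cite{BMBO13}. Regularization paths of exponential length are known for the Lasso \cite{MY12} and for support vector machines \cite{GJM12}. Those paths have no memory, since each of their points solves its own optimization problem. The worst Lasso path has $(3^d+1)/2$ pieces, which by \eqref{eq:old} is impossible here.

Exponential examples are also known for the gravitational method of linear programming \cite{MPZ01}, which slides along the walls of a general polyhedron, and for Wolfe's method \cite{DHR20}. Our polyhedra must be centrally symmetric, with the path starting at the center. The idea of tilting the factors of a product is due to Klee and Minty \cite{KM72}, and Amenta and Ziegler \cite{AZ99} developed it for products of polygons. PSPACE-hardness of following an algorithm is known for the simplex method \cite{FS15}, and for online gradient descent \cite{CRW19}, where the loss changes from step to step. Our loss is a single least-squares objective.

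\section{PRELIMINARIES}

\textbf{Data and networks.}
An \emph{instance} is a matrix $X\in\R^{n\times d}$, whose columns $x_j$ are the \emph{features}, and a response $y\in\R^n$. The loss is $\mathcal L(\beta)=\frac12\norm{X\beta-y}^2$. (The extra factor $1/n$ in \cite{PF23} only rescales time.) The network writes $\beta=a\odot b$, a coordinatewise product. It runs gradient flow on $\mathcal L(a\odot b)$ from $a=\sqrt2\,\alpha\mathbf 1$ and $b=0$. Let $\beta^\alpha(t)$ be its predictor at time $t\ln(1/\alpha)$.

The features are in \emph{general position} if, for $i\le\min\{n,d\}$, the affine hull of any $i$ signed features $\pm x_{j_1},\dots,\pm x_{j_i}$ contains no $\pm x_j$ with $j\notin\{j_1,\dots,j_i\}$. This holds for almost every $X$ \cite{T13} and for every invertible $X$.

\textbf{The limit process.}
We use the following description of training.

\begin{theorem}[Pesme and Flammarion \cite{PF23}]\label{thm:PF}
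Assume general position. There are times $0=t_0<t_1<\dots<t_p<t_{p+1}=\infty$ and a function $\beta$, constant on each $[t_i,t_{i+1})$, such that
\begin{equation}\label{eq:key}
X^\top\int_0^t\bigl(y-X\beta(\tau)\bigr)\,d\tau\in\partial\norm{\beta(t)}_1\qquad\text{for all }t\ge0.
\end{equation}
The loss strictly decreases at each jump. As $\alpha\to0$, $\beta^\alpha(t)\to\beta(t)$ for every $t\notin\{t_1,\dots,t_p\}$. The first $p$ values of $\beta$ correspond to saddles of the network's loss, and the last is the minimizer of $\mathcal L$ of least $\ell_1$ norm.
\end{theorem}

\begin{definition}[Worst-case number of saddles]
Let $J(n,d)$ be the largest value of $p$ over all instances in general position with $n$ samples and $d$ features.
\end{definition}

\textbf{Geometry of polyhedra.}
The \emph{normal cone} of a polyhedron $P$ at $\theta\in P$ is
\[
N_P(\theta)=\{\nu:\ \nu\cdot(\theta'-\theta)\le0\text{ for all }\theta'\in P\}.
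\]
Its polar is the \emph{tangent cone}. We count $P$ as a face of itself. McMullen's Upper Bound Theorem \cite{M70} says that an $r$-dimensional polytope with $f$ facets has no more faces of any dimension than the dual cyclic polytope with these parameters. That polytope is simple and has at most $2\binom f{\lfloor r/2\rfloor}$ vertices. Hence the number of nonempty faces is at most
\begin{equation}\label{eq:ubt}
2^{r+1}\binom f{\lfloor r/2\rfloor}.
\end{equation}

\section{CHARACTERIZING THE TRAJECTORY}

We begin by restating \eqref{eq:key} geometrically. Let
\[
P(X)=\{\theta\in\R^n:\ |x_j\cdot\theta|\le1\text{ for all }j\}.
\]
Its normal cone at $\theta$ consists of the vectors $X\beta$ such that $\beta_j\,x_j\cdot\theta=|\beta_j|$ for all $j$. We call such $\beta_j$ \emph{multipliers}.

\begin{definition}[Flow]
A \emph{flow} in a polyhedron $P$ with drift $g(t)$ is a locally Lipschitz curve $\theta:[0,\infty)\to P$ such that $g-\dot\theta\in N_P(\theta)$ almost everywhere. The flow of an instance $(X,y)$ has $P=P(X)$ and $g\equiv y$.
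\end{definition}

By the definition of the normal cone, two flows in the same polyhedron satisfy
\begin{equation}\label{eq:mono}
\tfrac{d}{dt}\tfrac12\norm{\theta-\tilde\theta}^2\le(g-\tilde g)\cdot(\theta-\tilde\theta).
\end{equation}
So a flow is determined by its drift and its starting point. If $\nu\in N_P(\theta(t))$, then $\nu\cdot\theta(\cdot)$ is maximal at $t$. It follows that, almost everywhere,
\begin{equation}\label{eq:speed}
(g-\dot\theta)\cdot\dot\theta=0,\qquad \norm{\dot\theta}\le\norm g,\qquad\norm{g-\dot\theta}\le\norm g.
\end{equation}

A \emph{piece} of a piecewise linear curve is a maximal interval on which it is affine. The next lemma is standard, and we prove it in Appendix~\ref{app:flow} for completeness.

\begin{lemma}[Sliding lemma]\label{lem:slide}
For a constant drift $y$, the flow from any point of $P$ exists and is piecewise linear with finitely many pieces. Moreover:
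\begin{enumerate}
\item[(a)] During the interior of a piece, the flow stays in the relative interior of one face. Its velocity is the orthogonal projection of $y$ onto the direction space of that face.
\item[(b)] The speed strictly decreases from each piece to the next.
\item[(c)] If $P$ is bounded, then on the last piece the flow rests at a maximizer of $y\cdot\theta$.
\end{enumerate}
\end{lemma}

By \eqref{eq:key}, the curve $\theta(t)=\int_0^t(y-X\beta)$ is the flow of $(X,y)$ from the origin, with multipliers $\beta(t)$. Its velocity is the residual, which changes at each jump. It therefore has exactly $p+1$ pieces.

\begin{example}[A feature that returns]\label{ex:two}
Let $x_1=(1,-1)$, $x_2=(\frac12,-\frac14)$ and $y=(1,0)$. The flow from the origin is as follows.
\[
\begin{array}{c|cccc}
\text{time}&[0,1)&[1,5)&[5,15)&[15,\infty)\\\hline
\theta\text{ at the start}&(0,0)&(1,0)&(3,2)&(5,6)\\
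\dot\theta&(1,0)&(1/2,1/2)&(1/5,2/5)&(0,0)\\
\beta&(0,0)&(1/2,0)&(0,8/5)&(-1,4)
\end{array}
\]
The first feature is dropped at the obtuse corner $(3,2)$ and returns with the opposite sign. A similar example appears in \cite{PF23}.
\end{example}

\textbf{Stability.}
A uniform limit of affine functions on an interval is affine. So if piecewise linear curves converge locally uniformly to a curve with $K$ pieces, then they eventually bend near each of its bends, and have at least $K$ pieces. We refer to this as \emph{persistence of bends}. It gives the following lemma, also proved in Appendix~\ref{app:flow}.

\begin{lemma}\label{lem:stable}
If the flow of $(X,y)$ from the origin has at least $K$ pieces, then the same holds for all instances in a neighborhood of $(X,y)$.
\end{lemma}

\section{PLAYS AND CASCADES}

We next introduce a model of computation that the limit process can imitate. Signals in this section are continuous and piecewise linear functions of $t\ge0$. The basic element comes from the theory of hysteresis \cite{KP89}.

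\begin{definition}
A \emph{play} of width $w>0$ with input $u$ is a function $Y$ with $|u-Y|\le w$ that increases only while $u-Y=w$ and decreases only while $u-Y=-w$.
\end{definition}

Any initial value within $w$ of $u(0)$ determines a play. On an interval $[a,b]$ where $u$ is monotone, $Y(t)$ is the point of $[u(t)-w,u(t)+w]$ nearest to $Y(a)$. We use two standard properties.
\begin{itemize}
\item \emph{Slopes:} almost everywhere, $\dot Y=0$ or $\dot Y=\dot u$.
\item \emph{Contraction:} if two plays have the same width and initial value, and $|u-\tilde u|\le\varepsilon$ on $[0,T]$, then $|Y-\tilde Y|\le\varepsilon$ on $[0,T]$.
\end{itemize}
To see the second, note that $Y-\tilde Y>\varepsilon$ implies $-w\le u-Y<\tilde u-\tilde Y\le w$. At such times $Y$ cannot increase and $\tilde Y$ cannot decrease, so the gap never passes $\varepsilon$.

\textbf{Cascades.}
A \emph{cascade} is a finite sequence of plays $Y_1,Y_2,\dots$ in which the input $u_j$ of $Y_j$ is an affine function of $t,Y_1,\dots,Y_{j-1}$. The coefficients, the widths $w_j$ and the initial values are rational. A \emph{signal} of the cascade is an affine function of $t$ and its plays.

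A cascade $B_1,\dots,B_q$ is \emph{normal} if all widths are $1$, all initial values are $0$, and the input of $B_j$ has the form
\begin{equation}\label{eq:normal}
-1+r_jt-\sum_{l<j}A_{jl}B_l(t).
\end{equation}
We complete $A$ to a lower triangular matrix with unit diagonal.

Any cascade can be made normal with one more play and a delay of one time unit. The new first play has input $-1+2t$, so it equals $2(t-1)_+$. It makes $t'=(t-1)_+$ and $\min\{t,1\}=t-t'$ available to the others. The function $(Y_j(t')-Y_j(0))/w_j$ is then the play of width $1$ and initial value $0$ with input
\[
-1+\Bigl(1+\frac{u_j(0)-Y_j(0)}{w_j}\Bigr)\min\{t,1\}+\frac{u_j(t')-u_j(0)}{w_j},
\]
which has the form \eqref{eq:normal}. Each old signal, evaluated at $t'$, is an affine function of the new plays.

The following lemma, proved in Appendix~\ref{app:sim}, turns a cascade into a regression problem.

\begin{lemma}[Simulation lemma]\label{lem:sim}
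Given a normal cascade with $q$ plays and a rational $\delta\in(0,1)$, one can compute in polynomial time an invertible rational matrix $X$ with columns $x_0,\dots,x_q$, a rational vector $y$, and numbers $\lambda_j>0$, such that for $1\le j\le q$:
\begin{enumerate}
\item[(a)] $(1-\delta)\norm{x_0}\le\norm{x_j}\le\norm{x_0}$.
\item[(b)] If $\beta$ is the limit process of $(X,y)$, then $\hat B_j(t)=\lambda_j\int_0^t\beta_j$ is a play of width $1$ with input
\[
\hat u_j(t)=-1+\delta+r_jt-\sum_{l<j}A_{jl}\hat B_l(t)+\int_0^t\xi_j,\qquad\text{where }|\xi_j|\le\delta.
\]
\end{enumerate}
\end{lemma}

Put $a=\max_{j,l}|A_{jl}|$ and $C=(1+a)^q$. Contraction and induction on $j$ give
\begin{equation}\label{eq:close}
|\hat B_j-B_j|\le C\delta(1+T)\quad\text{on }[0,T].
\end{equation}

\textbf{Clocks.}
Let $c_0(t)=t-1$. Given $c_i$, let $Y$ and $Y'$ be the plays with input $c_i$, widths $\frac13$ and $\frac23$, and initial values $-\frac23$ and $-\frac13$. Define
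\[
c_{i+1}=3(c_i-2Y+2Y').
\]

\begin{lemma}\label{lem:clock}
On $[0,2]$, the signal $c_i$ starts at $-1$ and moves back and forth between $-1$ and $1$ at speed $3^i$, making $3^i$ strokes.
\end{lemma}

\begin{proof}
Suppose $(c_i,Y,Y')=(-1,-\frac23,-\frac13)$, so that $c_{i+1}=-1$. As $c_i$ rises to $1$, the play $Y$ starts moving at $c_i=-\frac13$, and $Y'$ starts at $c_i=\frac13$. On the three thirds of the stroke, the slope of $c_{i+1}$ is therefore $3$, $-3$ and $3$ times that of $c_i$. The stroke ends in the state $(1,\frac23,\frac13)$, and the next stroke is its mirror image.
\end{proof}

\section{WORST-CASE COMPLEXITY}

We can now state the main results.

\begin{theorem}[Number of saddles]\label{thm:count}
Let $k=\min\{n,d\}\ge2$ and $L=\lfloor k/2\rfloor$. Then
\[
\Bigl(2\Bigl\lfloor\frac d{2L}\Bigr\rfloor+1\Bigr)^L\ \le\ J(n,d)\ \le\ 2^k\binom{2d}L.
\]
The lower bound holds on a nonempty open set of instances.
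\end{theorem}

Since $2\lfloor x\rfloor+1\ge\frac32x$ for $x\ge1$, and $\binom{2d}L\le(2ed/L)^L$, we obtain the following.

\begin{corollary}
We have $(3d/4L)^L\le J(n,d)\le2(8ed/L)^L$. For fixed $n\ge2$, $J(n,d)=\Theta(d^{\lfloor n/2\rfloor})$. For $n\ge d\ge2$, $J(n,d)\ge3^{\lfloor d/2\rfloor}$.
\end{corollary}

\begin{theorem}[Hardness of early stopping]\label{thm:hard}
Given a rational instance $(X,y)$ and an index $j$, it is PSPACE-hard to decide whether $\beta_j(3)\ne0$. This holds even if $X$ is invertible and the norms of its columns differ by a factor of at most $1+2^{-d}$.
\end{theorem}

Exponential length also needs neither long numbers nor unequal norms. Apply Lemma~\ref{lem:sim} to the normal form of the clocks $c_0,\dots,c_L$. By \eqref{eq:close}, a $\delta$ of polynomial bit length keeps the simulated $c_L$ within $\frac12$ of the true one, so it has at least $3^L$ pieces. This gives at least $3^L-1$ jumps with $n=d=2L+2$, entries of polynomial bit length, and nearly equal column norms.

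\subsection{Proof of Theorem~\ref{thm:count}}

We first prove the upper bound. We then describe a planar instance, show that attaching it to another instance multiplies the number of pieces, and iterate.

\textbf{Part 1: The upper bound.}
We may assume that $X$ has rank $r\ge1$. The polyhedron $P(X)$ is the product of $\ker X^\top$ and an $r$-dimensional polytope with at most $2d$ facets. Opposite faces have the same direction space. By Lemma~\ref{lem:slide}, the $p+1$ pieces therefore lie in distinct faces, no two of which are opposite. Only $P(X)$ is its own opposite, so there are at least $2p+1$ nonempty faces. As $r\le k\le d$, the bound \eqref{eq:ubt} gives $p\le2^k\binom{2d}L$.

\textbf{Part 2: A planar instance.}
Fix an even $m\ge2$. Let $g_1=m^2(1,1)$ and $g_f=(1,f)$ for $2\le f\le m$. The slopes of these vectors increase. Hence the polygon $Z=\sum_f[-g_f,g_f]$ has the edges $\pm E_1,\dots,\pm E_m$, where
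\[
E_f=[z_{f-1},z_f],\qquad z_f=\sum_{i\le f}g_i-\sum_{i>f}g_i.
\]
The edge $E_f$ has outer normal $\nu_f=(f,-1)$ and lies on the line $\nu_f\cdot u=h_f$, where $h_f=\sum_i|\nu_f\cdot g_i|>0$. So $Z$ is the polyhedron of the $m$ features $\nu_f/h_f$. We take the response $e=(1,0)$. For $m=2$ this is Example~\ref{ex:two}.

Write the velocity of the flow as $e-\sum_f\mu_f\nu_f$, so that $\mu_f=\beta_f/h_f$. We have
\begin{equation}\label{eq:planar}
e-\frac f{1+f^2}\,\nu_f=\frac{(1,f)}{1+f^2},\qquad e=\frac{\nu_m-\nu_1}{m-1}.
\end{equation}
Thus the flow from $z_0=-z_m$ has the following phases.
\begin{itemize}
\item In \emph{phase $f$}, for $f=1,\dots,m$, it slides along $E_f$, with $\mu_f=f/(1+f^2)$.
\item In \emph{phase $m+1$}, it rests at $z_m$, with $\mu_m=-\mu_1=1/(m-1)$.
\end{itemize}
All other multipliers vanish. Since $m^2>\sum_{f=2}^mf$, the positive horizontal axis crosses the relative interior of $E_1$. So the flow from the origin begins with a \emph{phase $0$} in which $\mu=0$, and then passes through phases $1,\dots,m+1$.

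Call an instance \emph{$K$-long} if its polyhedron is bounded, $y\cdot\theta$ has a unique maximizer $v$ on it, the flow from $-v$ has at least $K$ pieces, and the flow from the origin has at least $K+1$ pieces. The planar instance is $(m+1)$-long.

\textbf{Part 3: Attaching the planar instance.}
Let $(X,y)$ be $K$-long with maximizer $v$. We construct an $(m+1)K$-long instance with two more samples and $m$ more features.

By Lemma~\ref{lem:slide}(c), the flows of $(X,y)$ from $0$ and from $-v$ both reach $v$ by some time $T_0$. Choose $\Gamma>0$ so that every phase of both planar flows lasts longer than $T_0/\Gamma$. Put
\[
\kappa_0=2(m+1)^2\Gamma,\qquad\kappa_f=\frac{1+f^2}f\bigl(\kappa_0+(-1)^f\Gamma\bigr)\quad(1\le f\le m).
\]
Along a planar flow, consider $\gamma(t)=\kappa_0-\sum_f\kappa_f\mu_f(t)$. It equals $\kappa_0\ge\Gamma$ in phase $0$, and $(-1)^{f-1}\Gamma$ in phase $f$ for $1\le f\le m$. In phase $m+1$ it equals
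\[
\gamma_*=\kappa_0-\frac{\kappa_m-\kappa_1}{m-1}=\frac1m\Bigl(\kappa_0-\frac{(m+1)^2}{m-1}\Gamma\Bigr)\ge\Gamma.
\]
Since $m$ is even, the signs of $\gamma$ in phases $1,\dots,m+1$ are $+,-,\dots,-,+$.

For a small $\eta>0$, the new instance has the features and response
\[
x'_f=\frac{(\nu_f,\ \eta\kappa_fy)}{h_f}\quad(1\le f\le m),\qquad x''_j=\Bigl(0,\frac{x_j}\eta\Bigr),\qquad y'=(e,\ \eta\kappa_0y).
\]
These features span the space, so the new polyhedron is bounded. Write its points as $\theta=(u,\eta\zeta)$. The constraints become
\begin{equation}\label{eq:tilted}
|\nu_f\cdot u+\eta^2\kappa_f\,y\cdot\zeta|\le h_f\quad(1\le f\le m),\qquad\zeta\in P(X).
\end{equation}
By \eqref{eq:planar},
\[
y'\cdot\theta=\frac{h_m\,x'_m\cdot\theta-h_1\,x'_1\cdot\theta}{m-1}+\eta^2\gamma_*\,y\cdot\zeta.
\]
Each term is as large as the constraints allow exactly when $x'_m\cdot\theta=1$, $x'_1\cdot\theta=-1$ and $\zeta=v$. These equations determine one point $v'=(u_*,\eta v)$, and $u_*\to z_m$ as $\eta\to0$. The constraints with $1<f<m$ are slack at $z_m$. Hence, for small $\eta$, the point $v'$ is feasible and is the unique maximizer.

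\textbf{Part 4: Counting the pieces.}
Let $(u^\eta,\eta\zeta^\eta)$ be the new flow from $-v'$ or from the origin. Let $h_f\mu^\eta_f$ be the multiplier of $x'_f$. Then $\dot u^\eta=e-\sum_f\mu^\eta_f\nu_f$, and $\zeta^\eta$ is a flow in $P(X)$ with drift $\gamma^\eta y$, where $\gamma^\eta=\kappa_0-\sum_f\kappa_f\mu_f^\eta$.

Correspondingly, let $u$ be the planar flow from $z_0$ or from the origin. Let $\zeta$ be the flow in $P(X)$ with drift $\gamma y$ from $-v$ or from the origin. We prove the following in Appendix~\ref{app:limit}.

\begin{lemma}\label{lem:limit}
As $\eta\to0$, $(u^\eta,\zeta^\eta)\to(u,\zeta)$ uniformly on bounded intervals.
\end{lemma}

Multiplying a constant drift by a positive number only rescales time. By central symmetry, the flow with drift $-y$ from $v$ is the negative of the flow with drift $y$ from $-v$. So, starting from $(z_0,-v)$, the curve $\zeta$ travels between $-v$ and $v$ once in each of the $m+1$ phases. By the choice of $\Gamma$, it comes to rest before the phase ends. Each phase thus contains at least $K$ pieces, and $u$ bends between phases. This gives at least $(m+1)K$ pieces.

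Starting from the origin, phase $0$ contains at least $K+1$ pieces and brings $\zeta$ to $v$. It stays there during phase $1$. Each of the remaining $m$ phases contains at least $K$ pieces, for a total of at least $(m+1)K+1$. By persistence of bends, the new instance is $(m+1)K$-long for small $\eta$.

\textbf{Part 5: Proof of the lower bound.}
Take $m=2\lfloor d/(2L)\rfloor\ge2$. Starting from the planar instance and applying Parts 3 and 4 a total of $L-1$ times, we obtain an $(m+1)^L$-long instance with $2L\le n$ samples and $mL\le d$ features. Padding $X$ and $y$ with zeros does not change the number of pieces. By Lemma~\ref{lem:stable}, the flow from the origin has at least $(m+1)^L+1$ pieces on a whole neighborhood of the padded instance. Almost every instance there is in general position and has at least $(m+1)^L$ jumps. \qed

\subsection{Proof of Theorem~\ref{thm:hard}}

We reduce from the truth of a formula $\exists b_1\forall b_2\cdots\forall b_\ell\ \varphi$, where $\ell$ is even and $\varphi$ is a 3-CNF with $s\ge1$ clauses. This problem is PSPACE-complete \cite{SM73}. Let $W_\ell(b_1,\dots,b_\ell)$ be the number of satisfied clauses, and define
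\[
W_{i-1}(b_1,\dots,b_{i-1})=\max_{b_i}\bigl[-W_i(b_1,\dots,b_i)\bigr].
\]
Then $W_0=s$ if the formula is true, and $W_0\le s-1$ otherwise.

We use the clocks $c_0,\dots,c_{2\ell}$ on $[0,2]$, and regard $b_i$ as true while $c_{2i-1}$ rises. On a stroke of $c_{2i}$ the values $b_1,\dots,b_i$ are constant. For $i=\ell,\dots,0$ we construct a signal $V_i$ and an integer $M_i$ such that:
\begin{itemize}
\item[(i)] at the end of each rising stroke of $c_{2i}$, we have $V_i=W_i(b_1,\dots,b_i)$ for the values on that stroke;
\item[(ii)] $|V_i|\le M_i$ and $|\dot V_i|\le M_i$ on $[0,2]$.
\end{itemize}

\textbf{Part 1: Evaluating the clauses.}
The signals $(t\pm3^{1-2i}c_{2i-1})/2$ correspond to the literals $b_i$ and $\neg b_i$. Each has slope $1$ while its literal is true, and slope $0$ otherwise. For a clause, let $\Sigma$ be the sum of the signals of its literals. Let $Y$ be a play of width $\frac12$ with input $u=9^\ell(2\Sigma-t)$ and $Y(0)=u(0)$.

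During a stroke of $c_{2\ell}$, the input is monotone. It rises by at least $2$ if the clause is satisfied, and falls by $2$ if not. At the end of the stroke, $u-Y+\frac12$ is therefore $1$ or $0$, respectively. Let $V_\ell$ be the sum of these signals over all clauses. Then (i) holds, and (ii) holds with $M_\ell=5s\,9^\ell$.

\textbf{Part 2: Evaluating a quantifier.}
Suppose that $V_i$ is given, and write $M=M_i$. Let $Y$ be the play of width $\frac19$ with input $c_{2i-2}$ and initial value $-\frac89$. Define
\[
S=9(c_{2i-2}-Y),\qquad F=-V_i-M(1-c_{2i}),\qquad u=F-2M(1-S).
\]
Here $|S|\le1$. Let $V_{i-1}$ be $2M$ plus the play of width $2M$ with input $u$ and initial value $u(0)$. Then
\[
u\le V_{i-1}\le u+4M.
\]
Moreover, $V_{i-1}$ increases only while it equals $u$, and decreases only while it equals $u+4M$.

Fix a rising stroke $I=[t_-,t_+]$ of $c_{2i-2}$. It consists of nine strokes of $c_{2i}$, of which the five odd-numbered ones rise. Let $\tau_1<\dots<\tau_5=t_+$ be their ends. The variable $b_i$ is false on the middle one and true on the other four. By (i), the value we want is
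\[
F^*=\max_j\bigl[-V_i(\tau_j)\bigr]=W_{i-1}(b_1,\dots,b_{i-1}).
\]
Note that $|F^*|\le M$. The signal $S$ equals $-1$ at $t_-$. It equals $1$ on $[\tau_1,t_+]$, because $c_{2i-2}$ has risen by $\frac29$ at time $\tau_1$.

We first show that $V_{i-1}\le F^*$ on $I$. Each $t\in I$ lies on a stroke with some endpoint $\tau_j$, and then $1-c_{2i}(t)=9^i|t-\tau_j|$. By (ii),
\[
u(t)\le F(t)\le-V_i(\tau_j)\le F^*.
\]
At $t_-$ we have $c_{2i}=S=-1$. So $u(t_-)\le-5M$, and $V_{i-1}(t_-)\le-M\le F^*$. Since $V_{i-1}$ increases only while it equals $u$, it never exceeds $F^*$ on $I$.

At a time $\tau_j$ attaining the maximum, $V_{i-1}\ge u=F^*$. From then until $t_+$ we have $u=F\ge-3M$, so $u+4M\ge F^*$. Thus $V_{i-1}$ cannot fall below $F^*$. Hence $V_{i-1}(t_+)=F^*$, which is (i).

Finally, $-7M\le u\le M$ and $|\dot u|\le M+3\cdot9^\ell M$ on $[0,2]$. So (ii) holds with $M_{i-1}=4\cdot9^\ell M_i$. The whole cascade has polynomial size, including the bit lengths of its coefficients, and $V_0(2)=W_0$.

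\textbf{Part 3: Reading the answer.}
Pass to the normal form $B_1,\dots,B_{q-1}$, which delays time by one unit. We obtain a linear combination $V=\sum_lv_lB_l$ and a rational $\vartheta$ such that $V(3)\ge\vartheta+\frac12$ if the formula is true, and $V(3)\le\vartheta-\frac12$ otherwise.

Define $R_j=|r_j|+1+\sum_{l<j}|A_{jl}|R_l$ for $j<q$. By the slope property, $R_j$ bounds the slope of $\hat B_j$ in Lemma~\ref{lem:sim}, whatever plays are appended later. Put
\[
D=\sum_l|v_l|R_l+|\vartheta|+1,\qquad w=\frac{3D+\vartheta}2\ge1.
\]
Append a play $B_q$ of width $1$ and initial value $0$, with input $u_q=-1+(Dt+V)/w$. Then $u_q(3)=1+(V(3)-\vartheta)/w$.

Apply Lemma~\ref{lem:sim} with a $\delta\le2^{-q-2}$ of polynomial bit length such that
\[
4\delta\Bigl(1+C\sum_l|v_l|\Bigr)<\frac1{2w}.
\]
The instance has $d=q+1$ features, and their norms differ by a factor of at most $1+2^{-d}$. By \eqref{eq:close}, $|\hat u_q(3)-u_q(3)|<1/(2w)$. So $\hat u_q(3)>1$ if the formula is true, and $\hat u_q(3)<1$ otherwise.

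The input $\hat u_q$ starts in $(-1,1)$ and has slope at least $1/w-\delta>0$. Therefore $\hat B_q=(\hat u_q-1)_+$. It follows that $\beta_q>0$ on a neighborhood of $t=3$ if the formula is true, and $\beta_q=0$ on a neighborhood of $t=3$ otherwise. \qed

\appendix

\section{PROPERTIES OF FLOWS}\label{app:flow}

\begin{proof}[Proof of Lemma~\ref{lem:slide}]
At $\theta\in P$, decompose $y=v+\nu$ by projecting onto the tangent cone and the normal cone. Then $v\cdot\nu=0$, and $v$ is the unique shortest vector in $y-N_P(\theta)$. The point $\theta+tv$ lies in $P$ for small $t>0$. As long as it does, $\nu$ remains normal there, because $\nu\cdot v=0$. So this motion is a flow.

The open segment traversed lies in the relative interior of one face. The vector $v$ is parallel to that face and $\nu$ is orthogonal to it, which gives (a).

Suppose that the segment ends at $\theta_1$. Then $v\in y-N_P(\theta_1)$, but $v$ is not in the tangent cone at $\theta_1$. The next velocity is therefore strictly shorter, which gives (b). By (a) there are finitely many possible velocities, so eventually a piece lasts forever. If $P$ is bounded, that piece has $v=0$. Then $y\in N_P(\theta)$, which gives (c).
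\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:stable}]
Let $\theta$ and $\tilde\theta$ be the flows of $(X,y)$ and $(\tilde X,\tilde y)$ from the origin, with multipliers $\beta$ and $\tilde\beta$. Let $\delta=\max_j\norm{x_j-\tilde x_j}$. We have
\[
X\beta\cdot\theta=\norm\beta_1,\qquad X\beta\cdot\tilde\theta\le\norm\beta_1\bigl(1+\delta\norm{\tilde\theta}\bigr),
\]
and the same holds with the roles exchanged. Hence
\[
\tfrac d{dt}\tfrac12\norm{\theta-\tilde\theta}^2\le(y-\tilde y)\cdot(\theta-\tilde\theta)+\delta\norm\beta_1\norm{\tilde\theta}+\delta\norm{\tilde\beta}_1\norm\theta.
\]
By \eqref{eq:speed}, $\norm{\theta(t)}\le t\norm y$ and $\norm{\beta(t)}_1=X\beta\cdot\theta\le t\norm y^2$, and likewise for the other flow. So $\tilde\theta\to\theta$ locally uniformly as $(\tilde X,\tilde y)\to(X,y)$. Persistence of bends finishes the proof.
\end{proof}

\section{PROOF OF THE SIMULATION LEMMA}\label{app:sim}

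Recall that $a=\max|A_{jl}|\ge1$ and $C=(1+a)^q$. Put $\rho=\norm r_\infty+1$. Choose an integer $\Lambda\ge1$ of polynomial bit length such that $\varepsilon=q^2a^2\Lambda^{-2}$ satisfies $2\varepsilon C\rho\le\delta$. In particular, $\varepsilon C\le\frac12$. Define
\[
\bar X=\operatorname{diag}(\Lambda,\dots,\Lambda^q)\,A^\top,\qquad\bar y=\bar X^{-\top}r,\qquad\lambda_j=\Lambda^{2j}.
\]

\textbf{A flow in a shifted box.}
Let $\bar\theta$ be the flow with drift $\bar y$ from the origin in the polytope given by $|\sigma_j|\le1$, where $\sigma_j=\bar x_j\cdot\bar\theta-1+\delta$. Its velocity is $\bar y-\bar X\beta$, where $\beta$ is piecewise constant. The multiplier $\beta_j$ is positive only if $\sigma_j=1$, and negative only if $\sigma_j=-1$.

With $\hat\beta_j=\lambda_j\beta_j$, we have
\[
\dot\sigma=r-\bar X^\top\bar X\beta=r-A(I+U)\hat\beta,
\]
where $U_{ij}=A_{ji}\Lambda^{2(i-j)}$ for $j>i$, and $U_{ij}=0$ otherwise. Put $\xi=-AU\hat\beta$. Then $\norm\xi_\infty\le\varepsilon\norm{\hat\beta}_\infty$.

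On each piece, either $\hat\beta_j=0$ or $\dot\sigma_j=0$. In both cases,
\[
|\hat\beta_j|\le\rho+\varepsilon\norm{\hat\beta}_\infty+a\sum_{l<j}|\hat\beta_l|.
\]
Induction on $j$ gives $\norm{\hat\beta}_\infty\le C(\rho+\varepsilon\norm{\hat\beta}_\infty)$. Hence $\norm{\hat\beta}_\infty\le2C\rho$ and $\norm\xi_\infty\le\delta$. Integrating the equation for $\dot\sigma$ gives $\sigma_j=\hat u_j-\hat B_j$. So $\hat B_j$ is the play described in (b).

\textbf{Producing the shift.}
Choose an integer $N\ge\max_j\norm{\bar x_j}_1/\delta$, and an integer $y_0>\max\{\rho/\delta,\ 2qNC\rho\}$. Define
\[
x_0=(N,0),\qquad x_j=\bigl(-(1-\delta)N,\ \bar x_j\bigr),\qquad y=(y_0,\bar y).
\]
The matrix $X$ is invertible, and (a) holds because $(1-\delta)^2+\delta^2\le1$. All these numbers can be computed in polynomial time.

Let $t_*=1/(Ny_0)$, so that $\rho t_*<\delta$. We claim that the flow of $(X,y)$ from the origin is
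\[
\theta(t)=\bigl(y_0\min\{t,t_*\},\ \bar\theta(t)\bigr).
\]
For $t<t_*$ we have $\bar\theta=t\bar y$, because $|-1+\delta+r_jt|<1$. Also $|x_0\cdot\theta|<1$ and $|x_j\cdot\theta|\le1-\delta+\rho t_*<1$. So $\theta=ty$ lies in the interior of $P(X)$, as required.

For $t\ge t_*$ we have $x_0\cdot\theta=1$ and $x_j\cdot\theta=\sigma_j$. The equation $\dot\theta=y-X\beta$ holds with the multipliers $\beta_1,\dots,\beta_q$ above and with
\[
\beta_0=\frac{y_0}N+(1-\delta)\sum_{j\ge1}\beta_j.
\]
This is positive because $|\beta_j|\le2C\rho$. The claim follows. Since $X$ is invertible, the multipliers are determined by the flow, so they form the limit process of $(X,y)$. \qed

\section{PROOF OF LEMMA~\ref{lem:limit}}\label{app:limit}

Fix $T>0$. Write $a_f=\nu_f/h_f$, $\beta^\eta_f=h_f\mu^\eta_f$ and $\beta_f=h_f\mu_f$. The norms $\norm{\beta^\eta}_1$ and $\norm\beta_1$ below involve only these $m$ multipliers, which we take constant on each piece.

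\textbf{The planar component.}
Since $P(X)$ is bounded, \eqref{eq:tilted} gives a number $\delta=O(\eta^2)$ such that
\[
|a_f\cdot u^\eta|\le1+\delta,\qquad\beta^\eta_f\,a_f\cdot u^\eta\ge(1-\delta)|\beta^\eta_f|.
\]
The first inequality shows that $u^\eta$ is bounded. By \eqref{eq:speed}, so is $\sum_f\beta_f^\eta a_f=e-\dot u^\eta$. Summing the second inequality over $f$ then shows that $\norm{\beta^\eta}_1$ is bounded, uniformly in $t$ and in small $\eta$. Therefore
\[
\tfrac d{dt}\tfrac12\norm{u^\eta-u}^2=-\sum_f(\beta_f^\eta-\beta_f)\,a_f\cdot(u^\eta-u)\le\delta\bigl(\norm{\beta^\eta}_1+\norm\beta_1\bigr)=O(\eta^2).
\]
The starting points converge, so $u^\eta\to u$ uniformly on $[0,T]$.

\textbf{The multipliers.}
Take a compact interval in the interior of a phase. On it, the set of constraints tight at $u$ is fixed, and their normals are linearly independent. For small $\eta$, all other planar constraints are slack for the perturbed flow as well, so their multipliers vanish. The integrals of $\mu^\eta$ and of $\mu$ over a subinterval are then the same linear function of the increments of $te-u^\eta$ and of $te-u$, respectively.

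The multipliers are uniformly bounded, so short intervals around the finitely many phase boundaries contribute arbitrarily little. We conclude that
\[
G^\eta(t)=\int_0^t(\gamma^\eta-\gamma)\longrightarrow0\quad\text{uniformly on }[0,T].
\]

\textbf{The driven component.}
Let $\Delta=\zeta^\eta-\zeta$, so that $\Delta(0)=0$. Both $\Delta$ and, by \eqref{eq:speed}, $\dot\Delta$ are uniformly bounded. Integrating \eqref{eq:mono} and then integrating by parts gives
\[
\tfrac12\norm{\Delta(t)}^2\le\int_0^t\dot G^\eta\,(y\cdot\Delta)=G^\eta(t)\,y\cdot\Delta(t)-\int_0^tG^\eta\,(y\cdot\dot\Delta).
\]
The right side tends to zero uniformly on $[0,T]$. \qed

\end{document}
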